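\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\mbb}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bY}{\mathbf{Y}}
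\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ob}{\overline{b}}
\newcommand{\ub}{\underline{b}}

\title{Spinorial Yamabe-type Problems on $S^m$:\\ Arbitrary Morse Potentials and Arbitrary Nearly Round Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two perturbations of the spinorial Yamabe equation on $S^m$, $m\geq3$, that were studied by Isobe and Xu. For the equation
\[
D_{g_{S^m}}\psi=(1+\eps H)|\psi|^{\frac2{m-1}}\psi
\]
we prove that every Morse function $H$ with $n$ critical points gives at least $(\frac n2-1)2^{[m/2]}$ distinct $S^1$-orbits of solutions for small $\eps\neq0$. No index counting condition, condition on the Laplacian or further genericity is needed. In particular solutions exist whenever $n>2$, and this is optimal because for $n=2$ there may be none. The solutions consist of three bubbles whose leading interactions cancel. For the equation $D_g\psi=|\psi|^{2/(m-1)}\psi$ we prove that every metric $g$ close to the round one admits at least $2^{[m/2]}$ distinct $S^1$-orbits of solutions.
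\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $m$, with spinor bundle $\mbs(M)$ and Dirac operator $D_g$. For a function $f:M\to\R$, the equation
\begin{equation}\label{general}
D_g\psi=f(x)|\psi|^{\frac2{m-1}}\psi
\end{equation}
is covariant under conformal changes of $g$. It is the spinorial counterpart of the prescribed scalar curvature equation.

When $f\equiv1$, Eq.~\eqref{general} is the Euler--Lagrange equation of the B\"ar--Hijazi--Lott invariant. This invariant never exceeds its value on the round sphere \cite{AGHM}, and Ammann \cite{Am} found a solution whenever it is strictly smaller. The strict inequality holds under assumptions on the mass endomorphism \cite{AHM}. For metrics which are not locally conformally flat it is a delicate matter, see \cite{SX,WX}.

When $f$ is not constant, there is an obstruction of Kazdan--Warner type. Ammann, Humbert and Ould Ahmedou \cite{AHO} showed that every solution on the round sphere satisfies
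\begin{equation}\label{KW}
\int_{S^m}X(f)\,|\psi|^{\frac{2m}{m-1}}\,d\vol=0
\end{equation}
for all conformal vector fields $X$. Existence for $f$ close to a constant was proved by Isobe \cite{Is13,Is15} under Morse-theoretic conditions on $f$. Xu \cite{Xu18,Xu26} obtained solutions under conditions on the maximum set and the high superlevel sets of $f$. He also found infinitely many solutions for a residual set of positive functions in the $C^1$-topology, which gives no information about a prescribed $C^2$ function. Compactness and its failure are studied in \cite{ISX,LT,WX}.

Our starting point is the work of Isobe and Xu \cite{IX} on the two problems
\begin{align}
D_{g_{S^m}}\psi&=(1+\eps H(x))|\psi|^{\frac2{m-1}}\psi &&\text{on }S^m,\label{P1}\\
D_g\psi&=|\psi|^{\frac2{m-1}}\psi &&\text{on }S^m,\label{P2}
\end{align}
where $\eps$ is small and $g$ is close to the round metric $g_{S^m}$. Both equations are invariant under $S^1$, and also under the unit quaternions $S^3$ when $m\equiv2,3,4\pmod 8$. Throughout, $G$ denotes $S^1$ or, in those dimensions, either of the two groups. We put
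\[
N_{S^1}=2^{[m/2]},\qquad N_{S^3}=2^{[m/2]-1},\qquad E_m=\Big(\frac m2\Big)^m\omega_m,
\]
where $\omega_m$ is the volume of $S^m$. For Eq.~\eqref{P1}, Isobe and Xu impose two conditions on $H\in C^2(S^m)$:
\begin{itemize}
\item[(H-1)] $H$ is a Morse function and $\Delta H\ne0$ at its critical points;
\item[(H-2)] $\sum(-1)^{\operatorname{ind}(H,p)}\neq(-1)^m$, the sum being over the critical points $p$ with $\Delta H(p)<0$.
\end{itemize}
Their first main theorem gives $N_G$ orbits of solutions for a \emph{generic} function in this class. Their second main theorem gives two solutions of Eq.~\eqref{P2}, for $m\geq4$ and for a special family of metrics. In stereographic coordinates these metrics are diagonal, compactly supported perturbations with a prescribed form near two points.

The purpose of this paper is to remove these restrictions on $H$ and on $g$ while keeping the multiplicity $N_G$.

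\subsection{Existence results}

All solutions below are non-trivial and of class $C^1$. Our main result is the following.

\begin{Thm}\label{main}
Let $m\geq3$ and let $H\in C^2(S^m)$ be any Morse function, with $n$ critical points. There is $\eps_0>0$ such that, for $0<|\eps|<\eps_0$, Eq.~\eqref{P1} has at least $(\frac n2-1)N_G$ distinct $G$-orbits of solutions.
\end{Thm}

Since $n$ is even, there are at least $N_G$ orbits as soon as $H$ has a critical point other than its maximum and its minimum. This hypothesis cannot be dropped. The height function $H=x_{m+1}$ has $n=2$, and \eqref{KW} with $X=\nabla H$ shows that it admits no solution for any $\eps\neq0$.

Theorem \ref{main} follows from a statement which involves $H$ only near two points.

\begin{Thm}\label{local}
Let $m\ge3$ and $H\in C^2(S^m)$. Let $p\neq q$ be non-degenerate critical points of $H$ such that $p$ is not a local maximum and $\Delta H(q)>0$. Then, for small $\eps>0$, Eq.~\eqref{P1} has at least $N_G$ distinct $G$-orbits of solutions $\psi_\eps$ with
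\[
|\psi_\eps|^{\frac{2m}{m-1}}d\vol\rightharpoonup E_m(2\delta_p+\delta_q)\qquad\text{as }\eps\to0 .
\]
\end{Thm}

The solutions of \cite{IX} are of a different kind, being close to a single bubble. They too exist without the genericity assumption.

\begin{Thm}\label{nongeneric}
Let $m\geq3$ and let $H$ satisfy \textup{(H-1)} and \textup{(H-2)}. For small $\eps\ne0$, Eq.~\eqref{P1} has at least $N_G$ distinct $G$-orbits of solutions with $\int|\psi|^{\frac{2m}{m-1}}=E_m+O(\eps)$. If $H$ is a superposition of $l$ such functions with centres far enough apart, in the sense of condition \textup{(H-3)} of \cite{IX}, then there are at least $lN_G$ such orbits.
\end{Thm}

Condition (H-2) forces $n\geq4$. Hence every $H$ satisfying (H-1) and (H-2) has at least $2N_G$ orbits, twice the number found in \cite{IX} for generic $H$.

We now turn to Eq.~\eqref{P2}. For a smooth metric $g$ on $S^m$ let
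\[
d(g)=\|g-g_{S^m}\|_{L^\infty}+\|\nabla g\|_{L^m},
\]
where the norms and the connection are those of $g_{S^m}$.

\begin{Thm}\label{metric}
For $m\geq3$ there are constants $\delta_m,C_m>0$ with the following property. For every smooth metric $g$ with $d(g)<\delta_m$, Eq.~\eqref{P2} has at least $N_G$ distinct $G$-orbits of solutions satisfying
\[
\Big|\int_{S^m}|\psi|^{\frac{2m}{m-1}}d\vol_g-E_m\Big|\leq C_m\,d(g).
\]
\end{Thm}

\begin{Rem}
(1) If $\psi$ solves Eq.~\eqref{P2}, the metric $|\psi|^{4/(m-1)}g$ on $\{\psi\ne0\}$ carries an eigenspinor of constant length. Theorem \ref{metric} provides such generalized metrics in every conformal class near the round one. It neither uses nor asserts a strict inequality for the B\"ar--Hijazi--Lott invariant.

(2) All our results are perturbative, and we do not claim that the numbers of orbits are optimal. The construction behind Theorem \ref{main} does not cover $m=2$.
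\end{Rem}

\subsection{Overview of the method}

Condition (H-2) serves to find a critical point of the reduced energy of one bubble. Without it we use several bubbles. For the scalar curvature problem, two-peak solutions were constructed by Cao, Noussair and Yan \cite{CNY}. Malchiodi and Mayer \cite{MM} used the two-bubble level to dispense with index counting in dimensions $m\geq5$.

Our mechanism uses the spinorial phases of the bubbles. Three bubbles of size $t$ normally interact at order $t^{m-1}$, but their sizes and phases can be chosen so that the fields of any two cancel at the centre of the third. In dimension two, this linear condition is the one met by Kusner and Schmitt \cite{KS} for minimal surfaces with planar ends. What remains is an interaction of order $t^m$, and we prove that its coefficient is positive for every $m\geq3$. It is weak enough to be balanced by $\eps H$ when two bubbles lie on opposite sides of $p$, along an eigenvector of the Hessian, and the third lies at $q$. Only one eigenvalue at $p$ enters this balance, which is why any saddle point will do.

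For Eq.~\eqref{P2} we follow Ambrosetti and Malchiodi \cite{AM} in showing that the reduced functional has a limit at infinity. A cup-product argument then gives $N_G$ critical orbits, with no expansion of that functional. In both problems the degeneracy caused by the spinor parameter is handled by cup-length estimates in the manner of Conley and Zehnder \cite{CZ}. These replace the transversality argument of \cite{IX}.

\subsection{Organization of the paper}

Section \ref{S2} contains the reduction and the abstract multiplicity results. Theorems \ref{main}--\ref{nongeneric} are proved in Section \ref{S3}, and Theorem \ref{metric} in Section \ref{S4}. The sign of the three-bubble interaction is determined in the Appendix.

\section{The framework}\label{S2}

\subsection{Configuration space and critical manifold}

From now on $m\geq3$, $\al=\frac2{m-1}\le1$ and $2^*=2+\al$. We write $(\cdot,\cdot)$ for the real part of the hermitian product, and $\mbs_m$ for the spinor module. Clifford multiplication satisfies $v\cdot v\cdot\va=-|v|^2\va$ and $(v\cdot\va,\va)=0$. The group $G$ acts by fibrewise isometries which commute with Clifford multiplication and with the connection. The map $\cn(\va)=|\va|^\al\va$ satisfies
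\begin{equation}\label{elem}
\begin{aligned}
|\cn'(\va+\eta)-\cn'(\va)|&\lesssim\min\{|\eta|^\al,\ |\va|^{\al-1}|\eta|\},\\
|\cn(\va+\eta)-\cn(\va)-\cn'(\va)\eta|&\lesssim\min\{|\eta|^{1+\al},\ |\va|^{\al-1}|\eta|^2\}.
\end{aligned}
\end{equation}

Let $\ch=H^{1/2}(S^m,\mbs(S^m))$. Stereographic projection identifies $\ch$ with the homogeneous space $\dot H^{1/2}(\R^m,\mbs_m)$, see \cite[Section 2]{IX}. The functional
\[
J_0(\psi)=\frac12\int(D\psi,\psi)-\frac1{2^*}\int|\psi|^{2^*}
\]
has the same form on $S^m$ and on $\R^m$, and we pass freely between the two. Weak solutions of \eqref{P1} and \eqref{P2} in $\ch$ are of class $C^1$ \cite[Appendix]{Is11}.

The spin cover of the group of orientation-preserving conformal maps acts on $\ch$ and preserves $J_0$. Each element is the product of a rotation of $S^m$ and a map $x\mapsto\xi+\lm x$. These are isometries for the spherical and the Euclidean norm respectively, so the action is uniformly bounded. We use the equivalent norm $\|\psi\|=\sup_T\|T\psi\|_{H^{1/2}}$, which is invariant under conformal maps and under $G$.

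For $(\lm,\xi)\in\cg:=(0,\infty)\times\R^m$ and a unit spinor $\ga\in\mbs_m$ let
\begin{equation}\label{bubble}
\psi_{\lm,\xi,\ga}(x)=(m\lm)^{\frac{m-1}2}\,\frac{(\lm-(x-\xi))\cdot\ga}{(\lm^2+|x-\xi|^2)^{m/2}} .
\end{equation}
Let $\cm$ be the set of these \emph{bubbles}. We use the following facts, for which see \cite[Sections 5, 6]{Is13}, \cite[Section 2.3]{IX} and \cite{BMW}.
\begin{itemize}
\item $\cm$ is a smooth manifold of critical points of $J_0$, and $\int|B|^{2^*}=E_m$ for $B\in\cm$.
\item $\cm$ is the conformal orbit of the compact set $\cm_0=\{\psi_{1,0,\ga}\}$, which consists of Killing spinors and is invariant under the rotations of $S^m$.
\item For $B\in\cm$, the kernel of $J_0''(B)$ is $T_B\cm$.
\end{itemize}
By invariance and the compactness of $\cm_0$, all local estimates on $\cm$ are uniform. For instance, $|Y|\lesssim\|Y\|\,|B|$ pointwise for $Y\in T_B\cm$.

We have $\cm/G=\cg\times\cp$, where $\cp$ is $\mathbb{C}P^{N_G-1}$ or $\mathbb{H}P^{N_G-1}$. Cohomology will be \v Cech cohomology with coefficients in $\Z_2$. We fix a class $\mathsf x\in H^*(\cp)$ of positive degree with $\mathsf x^{N_G-1}\neq0$ (if $N_G=1$, then $\mathsf x=0$ and $\mathsf x^0=1$).

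\subsection{Reduction near a sum of bubbles}

The reduction follows a well-known scheme \cite{AM,Bahri}. We include the proof because we need the complements to be conformally invariant. Fix $k\geq1$ and let
\[
\cu_\delta=\Big\{\bB=(B_1,\dots,B_k)\in\cm^k:\ \int|B_i|^{1+\al}|B_j|<\delta\ \text{ for }i\neq j\Big\}.
\]
For $\bB\in\cu_\delta$ and a tangent vector $\bY=(Y_1,\dots,Y_k)$ at $\bB$ we set $z=\sum B_i$, $Y=\sum Y_i$ and
\[
\ell_\bY(w)=\sum_i\int|B_i|^\al(Y_i,w),\qquad \cw_\bB=\{w\in\ch:\ \ell_\bY(w)=0\text{ for all }\bY\}.
\]
For small $\delta$ we have
\begin{equation}\label{gram}
\|\ell_\bY\|\lesssim\|\bY\|,\qquad \ell_\bY(Y)\gtrsim\|\bY\|^2 .
\end{equation}
We call $J=J_0+R$ \emph{$\delta$-admissible} if $R\in C^2(\ch)$ is $G$-invariant, $R'(0)=0$ and $\|R''(\psi)\|\le\delta(1+\|\psi\|)$.

\begin{Prop}\label{reduction}
There are $r,\delta,C>0$ such that the following hold for every $\delta$-admissible $J$.
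\begin{itemize}
\item[(1)] For $\bB\in\cu_\delta$ there is a unique $w=w_J(\bB)\in\cw_\bB$ with $\|w\|\le r$ and $J'(z+w)|_{\cw_\bB}=0$. Moreover
\begin{equation}\label{stab}
\|w-\tilde w\|\le C\,\|J'(z+\tilde w)|_{\cw_\bB}\|\qquad\text{for }\tilde w\in\cw_\bB,\ \|\tilde w\|\le r .
\end{equation}
\item[(2)] The function $\Theta_J(\bB)=J(z+w)$ is of class $C^2$ and is invariant under $G$ and under permutations. It satisfies $\Theta_J(T\bB)=\Theta_{J\circ T}(\bB)$ for conformal $T$, and
\begin{equation}\label{dTheta}
|d\Theta_J(\bY)-J'(z+w)[Y]|\le C\|J'(z)\|^2\|\bY\|.
\end{equation}
\item[(3)] If $d\Theta_J(\bB)=0$, then $z+w$ is a non-zero critical point of $J$. The map $\bB\mapsto z+w$ is $G$-equivariant and injective up to permutations.
\end{itemize}
\end{Prop}

\begin{proof}
We first show that $\|J_0''(z)w|_{\cw_\bB}\|\gtrsim\|w\|$ on $\cw_\bB$ when $\delta$ is small. Otherwise there are sequences with $\delta\to0$, $w\in\cw_\bB$, $\|w\|=1$ and $J_0''(z)w=\ell_\bY+o(1)$. Fix $i$, apply conformal maps which bring $B_i$ into $\cm_0$, and work on $S^m$. Then $B_j\to0$ in $L^1$ for $j\neq i$, so \eqref{elem} gives $\cn'(z)-\cn'(B_i)\to0$ in $L^{2m/(m+1)}$. Hence $J_0''(z)Y_i=o(\|Y_i\|)$. Testing with $Y$ and using \eqref{gram}, we get $\bY\to0$.

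It follows that, in the $i$-th picture, every weak limit of $w$ lies in the kernel of the limiting Hessian. By the orthogonality conditions it is zero. The compact embedding into $L^2$ then shows that the conformally invariant norm $\||B_i|^\al w\|_{L^{2m/(m+1)}}$ tends to $0$. Since this holds for each $i$, we obtain $Dw\to0$ in $\ch^*$, a contradiction.

Being symmetric, $J_0''(z):\cw_\bB\to\cw_\bB^*$ is therefore uniformly invertible. By \eqref{elem}, $J''(z+\tilde w)-J_0''(z)$ is small for $\|\tilde w\|\le r$ if $r$ and $\delta$ are small. Also $J'(z)\to0$ as $\delta\to0$. The contraction principle now gives (1), and $w$ is of class $C^1$ by the implicit function theorem. The invariance properties follow from uniqueness.

Write $J'(z+w)=\ell_\bZ$. Then $\bZ$ is of class $C^1$, and $\|\bZ\|+\|w\|\lesssim\|J'(z)\|$. Differentiating the condition $w\in\cw_\bB$ in a local frame of $T\cm^k$ gives
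\[
d\Theta_J(\bY)=\ell_\bZ(Y)-(\partial_\bY\ell)_\bZ(w)=\ell_\bZ(Y)+O(\|\bZ\|\,\|w\|\,\|\bY\|).
\]
This proves (2). Taking $\bY=\bZ$ shows that $\bZ=0$ at a critical point.

Finally suppose that $z+w=z'+w'$ along a sequence with $\delta\to0$. Taking weak limits in the $i$-th picture, we find after a permutation that $\|B_i'-B_i\|\to0$. Thus $B_i'-B_i=Y_i+O(\|Y_i\|^2)$ with $Y_i\in T_{B_i}\cm$ small. The functional $\ell_\bY$ differs by $O(\|\bY\|^2)$ from one which vanishes on $\cw_{\bB'}$. Therefore
\[
\|\bY\|^2\lesssim\ell_\bY(z'-z)=-\ell_\bY(w')\lesssim\|\bY\|^2\|w'\|,
\]
and $\bY=0$. The same weak limits show that $z+w\ne0$ for small $\delta$.
\end{proof}

If $J_\tau$ is a $C^1$ family of admissible functionals, then $\partial_\tau w\in\cw_\bB$, and so
\begin{equation}\label{envelope}
\partial_\tau\Theta_{J_\tau}(\bB)=(\partial_\tau J_\tau)(z+w).
\end{equation}

\subsection{Multiplicity in the presence of degeneracy}

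We use the Lusternik--Schnirelmann argument in the following form.

\begin{Lem}\label{LS}
Let $\phi_t$ be a continuous semiflow on a compact metric space $X$. Let $\Theta:X\to\R$ be continuous, with $\Theta(\phi_tx)<\Theta(x)$ for $t>0$ unless $x$ is a rest point, and put $X^c=\{\Theta\le c\}$. Suppose that the rest points outside $X^{c_0}$ lie on the levels $c_1<\dots<c_j$, and that $\mathsf a_i\in H^*(X)$ vanishes near the rest points of level $c_i$. Then $\mathsf a_1\cdots\mathsf a_j$ annihilates $H^*(X,X^{c_0})$.
\end{Lem}

\begin{proof}
Say that $\mathsf u\in H^*(X,X^{c_0})$ vanishes up to $c$ if it restricts to zero on $(X^c,X^{c_0})$. Every class vanishes up to $c_0$. By the continuity of \v Cech cohomology, a class which vanishes up to $c$ does so up to some larger level.

Suppose that $\mathsf u$ vanishes up to every $c'<c$, where $c>c_0$. Let $U$ be an open neighbourhood of the rest points of level $c$, and let $\mathsf a$ vanish on $\overline U$. If there are no such points, take $U=\emptyset$ and $\mathsf a=1$. The map $\phi_1$ sends the compact set $A=(X^c\setminus U)\cup X^{c_0}$ into some $X^{c'}$ with $c'<c$. Hence $\mathsf u$ vanishes on $(A,X^{c_0})$, and $\mathsf a\mathsf u$ vanishes up to $c$. The lemma follows by letting $c$ increase.
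\end{proof}

\begin{Thm}\label{abs1}
Let $Y$ be a connected manifold with a continuous map $\pi:Y\to\cp$. Let $F\in C^\infty(Y)$ and $F_\eps\in C^2(Y)$ satisfy $dF_\eps\to dF$ locally uniformly. Let $Z$ be a compact set of critical points of $F$, on one level and isolated from the other critical points. Assume one of the following:
\begin{itemize}
\item[(a)] $Z$ is a non-degenerate critical manifold and $\pi|_Z$ has a continuous section;
\item[(b)] $Y=\cg\times\cp$ with $\pi$ the projection, $F$ depends only on the first factor, $Z=Z_0\times\cp$, and the local degree of $\nabla F$ at $Z_0\subset\cg$ is not zero.
\end{itemize}
Then any given neighbourhood of $Z$ contains at least $N_G$ critical points of $F_\eps$ for small $\eps$.
\end{Thm}

\begin{proof}
Let $c=F(Z)$. Let $W$ be the union of the gradient segments of $F$ in $\{|F-c|\le\sigma\}$ which meet a small compact neighbourhood of $Z$, and let $W^-=W\cap\{F=c-\sigma\}$. For small $\sigma$ this is a Gromoll--Meyer pair inside the given neighbourhood, see \cite[Chapter I]{Chang}.

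The class $\pi^*\mathsf x^{N_G-1}$ acts non-trivially on $H^*(W,W^-)$. In case (a) this follows from the Thom isomorphism. In case (b) we may take $(W,W^-)=(W_0,W_0^-)\times\cp$. By the Poincar\'e--Hopf formula \cite[Chapter II]{Chang}, the Euler characteristic of $(W_0,W_0^-)$ is the local degree. So $H^*(W_0,W_0^-)\ne0$, and the K\"unneth formula applies.

After subtracting constants, $F_\eps\to F$ in $C^1(W)$. Choose a cut-off function $\chi$, supported in the interior of $W$ and equal to $1$ near $Z$, and put $\tilde F=F+\chi(F_\eps-F)$. For small $\eps$, the critical points of $\tilde F$ in $W$ are critical points of $F_\eps$. The negative gradient flow of $\tilde F$, stopped on $W^-$, is a semiflow on $W$. If $\tilde F$ has only $j$ critical points in $W$, Lemma \ref{LS} shows that $\pi^*\mathsf x^j$ annihilates $H^*(W,W^-)$. Hence $j\ge N_G$.
\end{proof}

\begin{Thm}\label{abs2}
If $\Theta\in C^2(\cg\times\cp)$ tends to a constant $c_\infty$ outside compact sets, then $\Theta$ has at least $N_G$ critical points.
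\end{Thm}

\begin{proof}
The one-point compactification of $\cg$ is $S^{m+1}$, and $\Theta$ extends continuously to $X=S^{m+1}\times\cp$. Multiply $-\nabla\Theta$ by a positive function decaying so fast that the product extends by zero to a Lipschitz vector field on $X$. The rest points of its flow are the critical points of $\Theta$ and the points of $\{\infty\}\times\cp$.

Suppose that there are only finitely many critical points, and let $j$ be the number of critical values other than $c_\infty$. The class $\mathsf x$ vanishes near the rest points on each of these $j$ levels. The rest points of level $c_\infty$ project to a finite subset of $S^{m+1}$, so the generator $\mathsf y$ of $H^{m+1}(S^{m+1})$ vanishes near them. Lemma \ref{LS}, with $c_0<\min\Theta$, gives $\mathsf y\mathsf x^j=0$. Since $\mathsf y\mathsf x^{N_G-1}\neq0$, we have $j\geq N_G$.
\end{proof}

\section{Perturbations of the potential}\label{S3}

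\subsection{Balanced triples of bubbles}

Let $H,p,q$ be as in Theorem \ref{local}. We identify $S^m\setminus\{q\}$ conformally with $\R^m$ so that $p=0$. Then $H$ has bounded first and second derivatives on $\R^m$. With $x^*=x/|x|^2$,
\[
H(x)=H(p)+\tfrac12A_p(x,x)+o(|x|^2),\qquad H(x)=H(q)+\tfrac12A_q(x^*,x^*)+o(|x|^{-2})
\]
as $x\to0$ and $x\to\infty$ respectively. The forms $A_p$ and $A_q$ are non-degenerate, $A_p$ has a positive eigenvalue, and $\tr A_q>0$. Put
\[
t=\eps^{\frac1{m-1}},\qquad H_t(x)=H(\sqrt t\,x).
\]
After a dilation, Eq.~\eqref{P1} is the Euler--Lagrange equation of
\[
J(\psi)=J_0(\psi)-\frac{t^{m-1}}{2^*}\int_{\R^m}H_t\,|\psi|^{2^*}dx,
\]
which is admissible for small $t$.

To $B=\psi_{\lm,\xi,\ga}\in\cm$ we attach
\[
c=m^{-\frac{m-1}2}B(0),\qquad s=|c|^\al=\frac\lm{\lm^2+|\xi|^2},\qquad \zeta=\frac{\xi}{\lm^2+|\xi|^2}.
\]
Then $(\zeta,c)\in\R^m\times(\mbs_m\setminus\{0\})$ are global coordinates on $\cm$. The inversion $x\mapsto x^*$ carries the measure $|B|^{2^*}dx$ to $|\psi_{s,\zeta,\ga}|^{2^*}dx$. Our parameter space is
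\[
\cy=\{(\xi_1,\xi_2,\eta_1,\eta_2,B)\in(\R^m)^2\times(\mbs_m)^2\times\cm:\ v:=\xi_1-\xi_2\ne0\}.
\]
For a point of $\cy$ we set
\begin{equation}\label{amplitudes}
a_1=|v|^{m-2}v\cdot c+\sqrt t\,\eta_1,\qquad a_2=-|v|^{m-2}v\cdot c+\sqrt t\,\eta_2,
\end{equation}
and
\[
B_i=\psi_{t|a_i|^\al,\,\xi_i,\,a_i/|a_i|}\quad(i=1,2),\qquad B_3(x)=t^{\frac{m-1}2}B(tx).
\]
On a relatively compact open subset of $\cy$, and for small $t$, this defines an open embedding into $\cm^3$. All estimates below are uniform on compact subsets of $\cy$.

The lengths $|B_i|$ are comparable to
\[
b_i=\Big(\frac t{t^2+|x-\xi_i|^2}\Big)^{\frac{m-1}2}\quad(i=1,2),\qquad b_3=\Big(\frac t{1+t^2|x|^2}\Big)^{\frac{m-1}2}.
\]
Let $\ob$ be the largest and $\ub$ the second largest of $b_1,b_2,b_3$. Since $\ub\lesssim t^{\frac{m-1}2}(1+|x|)^{1-m}$, we have the integrable bound
\begin{equation}\label{dom}
t^{-m}\,\ob\,\ub^{1+\al}\lesssim\big(1+|x-\xi_1|^{1-m}+|x-\xi_2|^{1-m}\big)(1+|x|)^{-m-1}.
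\end{equation}
Integration in polar coordinates also gives
\begin{equation}\label{sizes}
\int\ob^{1+\al}\ub\lesssim t^{m-1},\qquad \|\ob^{\al}\ub\|_{L^{\frac{2m}{m+1}}}\lesssim t^{\frac{m+1}2}|\log t|,\qquad\|\ub\|_{L^{2^*}}\lesssim t^{\frac{m-1}2}.
\end{equation}
The logarithm is needed only for $m=3$. In particular Proposition \ref{reduction} applies with $k=3$. We denote the reduced functional, viewed as a function on $\cy$, by $\Theta_t$.

\subsection{Expansion of the reduced functional}

For three vectors in a Euclidean space let
\[
\rho(\va_1,\va_2,\va_3)=\Big|\sum_i\va_i\Big|^{2^*}-\sum_i|\va_i|^{2^*}-2^*\sum_{i\neq j}(\cn(\va_i),\va_j).
\]
Fix a unit vector $e\in\R^m$ and define vector fields
\begin{equation}\label{V}
V_1=\frac{x-e/2}{|x-e/2|^m},\qquad V_2=-\frac{x+e/2}{|x+e/2|^m},\qquad V_3=e .
\end{equation}
With $|\mbb|=\omega_{m-1}/m$ the volume of the unit ball, put
\begin{equation}\label{Lambda}
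\Lambda_m=m^m\Big(3|\mbb|-\frac1{2^*}\int_{\R^m}\rho(V_1,V_2,V_3)\,dx\Big).
\end{equation}
The next result is proved in the Appendix.

\begin{Prop}\label{sign}
$\Lambda_m>0$ for every $m\geq3$.
\end{Prop}

\begin{Lem}\label{free}
We have $J_0(z)=\frac3{2m}E_m+t^m(F_0+o(1))$, where
\[
F_0=\Lambda_m|v|^ms^m+m^{m-1}\omega_{m-1}\frac{(\eta_1,v\cdot\eta_2)}{|v|^m}.
\]
This expansion may be differentiated once with respect to $(\eta_1,\eta_2,B)$.
\end{Lem}

\begin{proof}
We first regard $a_1,a_2\neq0$ and $B$ as independent variables, with $\xi_1,\xi_2$ fixed. A derivative $\partial$ in these variables satisfies $|\partial B_i|\lesssim b_i$ and $|\partial DB_i|\lesssim b_i^{1+\al}$. With $I_{ij}=\int(DB_i,B_j)$,
\[
J_0(z)=\frac3{2m}E_m-\sum_{i<j}I_{ij}-\frac1{2^*}\int\rho(B_1,B_2,B_3).
\]
Away from the poles, $B_i=(mt)^{\frac{m-1}2}(\va_i+t\chi_i+O(t^2))$ locally smoothly, where
\begin{gather*}
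\va_i=-\frac{(x-\xi_i)\cdot a_i}{|x-\xi_i|^m},\qquad\chi_i=\frac{|a_i|^\al a_i}{|x-\xi_i|^m}\qquad(i=1,2),\\
\va_3=c,\qquad \chi_3=m^{-\frac{m-1}2}\sum_kx_k\partial_kB(0).
\end{gather*}
Expanding about the largest bubble and using \eqref{elem}, we see that $\rho(B_1,B_2,B_3)$ and its derivative $\partial\rho$ are $O(\ob\,\ub^{1+\al})$. By \eqref{dom} and dominated convergence,
\begin{equation}\label{rholimit}
\int\rho(B_1,B_2,B_3)=(mt)^m\Big(\int\rho(\va_1,\va_2,\va_3)+o(1)\Big)\quad\text{in }C^1 .
\end{equation}

Next let $i<j$, and let $U$ be a small fixed ball about $\xi_i$ with outer normal $\nu$. By Green's formula,
\[
I_{ij}=\int_{\partial U}(\nu\cdot B_i,B_j)+\int_U(B_i,DB_j)+\int_{U^c}(DB_i,B_j).
\]
Dominated convergence gives, again in $C^1$,
\begin{align*}
(mt)^{1-m}I_{ij}=\int_{\partial U}(\nu\cdot\va_i,\va_j)&+t\Big[\int_{\partial U}(\nu\cdot\va_i,\chi_j)+\int_U(\va_i,D\chi_j)\Big]\\
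&+t\Big[\int_{\partial U}(\nu\cdot\chi_i,\va_j)+\int_{U^c}(D\chi_i,\va_j)\Big]+o(t).
\end{align*}
Now $D\va_i=\omega_{m-1}a_i\delta_{\xi_i}$ for $i=1,2$, and $D\va_3=0$. So the first integral is $\omega_{m-1}(a_i,\va_j(\xi_i))$ and the first bracket is $\omega_{m-1}(a_i,\chi_j(\xi_i))$. The second bracket is $\omega_{m-1}(\chi_i(\xi_j),a_j)$ if $j=2$, and $0$ if $j=3$. Therefore
\begin{equation}\label{Isum}
\sum_{i<j}I_{ij}=m^{m-1}\omega_{m-1}\big(t^{m-1}Q_0+t^mQ_1\big)+o(t^m),
\end{equation}
where
\begin{align*}
Q_0&=-\frac{(a_1,v\cdot a_2)}{|v|^m}+(a_1+a_2,c),\\
Q_1&=(|a_1|^\al+|a_2|^\al)\frac{(a_1,a_2)}{|v|^m}+(a_1,\chi_3(\xi_1))+(a_2,\chi_3(\xi_2)).
\end{align*}

We now substitute \eqref{amplitudes}. The terms of $Q_0$ of degree $0$ and $1$ in $\eta$ cancel, and we obtain exactly $Q_0=-t|v|^{-m}(\eta_1,v\cdot\eta_2)$. In the terms of order $t^m$ we may put $a_1=-a_2=|v|^{m-2}v\cdot c$, at the cost of an error $o(1)$ in $C^1$. Formula \eqref{bubble} gives $(v\cdot\partial_vB,B)=\frac1m|v|^2|B|^{2^*}$, so $(a_1,\chi_3(v))=-|v|^m|c|^{2^*}$. Since $|c|^{2^*}=s^m$, we find $Q_1=-3|v|^ms^m$.

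Finally write $x=\frac12(\xi_1+\xi_2)+|v|y$ and $e=v/|v|$. Then $\va_i(x)=-|v|^{1-m}V_i(y)\cdot a_1$ for $i=1,2,3$, and $|a_1|=|v|^{m-1}|c|$. Hence
\[
\int\rho(\va_1,\va_2,\va_3)=|v|^ms^m\int\rho(V_1,V_2,V_3).
\]
Inserting these values into \eqref{rholimit} and \eqref{Isum} proves the lemma.
\end{proof}

\begin{Lem}\label{pot}
Let $\Gamma_t=\sum_i\int H_t|B_i|^{2^*}$. Then $t^{-1}d\Gamma_t\to dF_1$ on $\cy$, where
\[
F_1=\frac{E_m}2\big(A_p(\xi_1,\xi_1)+A_p(\xi_2,\xi_2)+A_q(\zeta,\zeta)\big)+k_0s^2\tr A_q
\]
and $k_0=\frac12m^{m-1}\int|y|^2(1+|y|^2)^{-m}dy$.
\end{Lem}

\begin{proof}
For $i=1,2$ the integral equals $m^m\int H_t(\xi_i+t|a_i|^\al y)(1+|y|^2)^{-m}dy$. We differentiate under the integral sign. The field $t^{-1}\nabla H_t(x)$ is $O(|x|)$ and converges to $A_px$ locally uniformly, which gives the terms with $A_p$.

For $i=3$ the integral is a constant plus $\int(H(y/\sqrt t)-H(q))|B(y)|^{2^*}dy$. The function $t^{-1}(H(y/\sqrt t)-H(q))$ is $O(|y|^{-2})$ and converges to $\frac12A_q(y^*,y^*)$. We differentiate $|B|^{2^*}$, pass to the limit, and evaluate the result by the inversion $y\mapsto y^*$.
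\end{proof}

\begin{Prop}\label{expansion}
With $F=F_0-\frac1{2^*}F_1$, we have $t^{-m}d\Theta_t\to dF$ locally uniformly on $\cy$.
\end{Prop}

\begin{proof}
\emph{Step 1: the directions $(\eta_1,\eta_2,B)$.} Let $\bY$ be the corresponding tangent vector to $\cm^3$, so that $|Y_i|\lesssim b_i$. By \eqref{elem},
\[
\Big|\cn(z)-\sum_i\cn(B_i)\Big|+\sum_i\big|(\cn'(z)-\cn'(B_i))Y_i\big|\lesssim\ob^{\al}\ub .
\]
Since $t^{m-1}\le t^{\frac{m+1}2}$, \eqref{sizes} and \eqref{stab} give
\begin{equation}\label{wsize}
\|J'(z)\|+\|J''(z)Y\|+\|w\|\lesssim t^{\frac{m+1}2}|\log t|.
\end{equation}
Consider $|\cn(z+w)-\cn(z)-\cn'(z)w|\,|Y|$, and fix a small $\sigma>0$. Where $|z|\geq\sigma\ob$, this quantity is $O(\ob^{\al}|w|^2)$. Elsewhere $\ob\lesssim\ub$, and it is $O(|w|^{1+\al}\ub)$. Its integral is thus bounded by a multiple of $\|w\|^2+t^{\frac{m-1}2}\|w\|^{1+\al}=o(t^m)$. Together with \eqref{dTheta} and \eqref{wsize}, this shows that
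\[
d\Theta_t(\bY)=J'(z)[Y]+o(t^m).
\]
Moreover $|z|^{2^*}-\sum|B_i|^{2^*}$ and its derivative along $\bY$ are $O(\ob^{1+\al}\ub)$. Hence
\[
J'(z)[Y]=J_0'(z)[Y]-\frac{t^{m-1}}{2^*}d\Gamma_t(\bY)+O(t^{2m-2}),
\]
and Lemmas \ref{free} and \ref{pot} give the assertion in these directions.

\emph{Step 2: the remaining directions.} A unit variation of $\xi_i$ has norm of order $1/t$ in $\ch$, so \eqref{dTheta} is too weak here. We use conformal invariance instead. Let $X$ generate a one-parameter group $T_\tau$ of translations, or of rotations or dilations about $0$. Through its action on $\cm^3$ it induces a vector field $X_t$ on $\cy$.

For rotations and dilations, $X_t=X_0$ is independent of $t$, and $dF_0(X_0)=0$. Indeed, the dilation by $\theta$ replaces $(\xi_i,a_i,\eta_i,c)$ by $(\theta\xi_i,\theta^{1/\al}a_i,\theta^{1/\al}\eta_i,\theta^{-1/\al}c)$, and rotations act isometrically and respect Clifford multiplication. For translations, $a_1,a_2$ and $v$ are fixed. Thus $B$ has velocity $O(t)$, and by \eqref{amplitudes} the $\eta_i$ have velocity $O(\sqrt t)$. So $X_t$ converges to the field $X_0$ which translates $\xi_1$ and $\xi_2$ together, and again $dF_0(X_0)=0$.

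We have $J(T_\tau\psi)=J_0(\psi)-\frac{t^{m-1}}{2^*}\int(H_t\circ T_\tau)|\psi|^{2^*}$. By Proposition \ref{reduction}(2) and \eqref{envelope},
\[
d\Theta_t(X_t)=-\frac{t^{m-1}}{2^*}\int X(H_t)\,|z+w|^{2^*}.
\]
The functions $X(H_t)$ are uniformly bounded, and
\[
\int\Big||z+w|^{2^*}-\sum_i|B_i|^{2^*}\Big|\lesssim\|w\|+t^{m-1}=o(t).
\]
Therefore
\[
d\Theta_t(X_t)=-\frac{t^{m-1}}{2^*}\big(d\Gamma_t(X_t)+o(t)\big)=t^m\big(dF(X_0)+o(1)\big).
\]
Similarities act transitively on pairs of distinct points. So the fields $X_0$ and the directions of Step 1 span $T\cy$, and the proof is complete.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{local}]
Put $\xi=\frac12(\xi_1+\xi_2)$. There are constants $k_1,k_2>0$ such that
\[
F=\Lambda_m|v|^ms^m-k_1A_p(v,v)-k_2s^2+\mathcal Q_v(\xi,\zeta,\eta_1,\eta_2),
\]
where $\mathcal Q_v$ is a non-degenerate quadratic form. Let $\mu>0$ be an eigenvalue of $A_p$, with eigenspace $\mathcal E$. Since $\Lambda_m>0$, the equations
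\[
m\Lambda_m|v|^ms^m=2k_1\mu|v|^2=2k_2s^2
\]
have a unique positive solution $(|v|,s)=(v_*,s_*)$. Denote the common value of the three expressions by $L$. Then
\[
Z=\{\xi=\zeta=0,\ \eta_1=\eta_2=0,\ v\in\mathcal E,\ |v|=v_*,\ s=s_*\}
\]
is a compact critical manifold of $F$.

The Hessian normal to $Z$ splits into three blocks. The first comes from $\mathcal Q_v$. The second, in the variables $(\log|v|,\log s)$, is
\[
L\begin{pmatrix}m-2&m\\ m&m-2\end{pmatrix},
\]
with eigenvalues $-2L$ and $2(m-1)L$. The third, for variations of $v$ orthogonal to $\mathcal E$, is $2k_1(\mu-A_p)|_{\mathcal E^\perp}$. Hence $Z$ is non-degenerate.

Let $\Z_2$ act on $\cy$ by exchanging the indices $1$ and $2$. By \eqref{amplitudes}, this exchanges $B_1$ and $B_2$. The group $G\times\Z_2$ acts freely and preserves $\Theta_t$ and $F$. The class of $c/|c|$ defines a map $\pi:\cy/(G\times\Z_2)\to\cp$, and the image of $Z$ in the quotient is $\mathbb P(\mathcal E)\times\cp$.

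By Proposition \ref{expansion} and Theorem \ref{abs1}(a), applied on a connected, relatively compact neighbourhood of this image, $\Theta_t$ has at least $N_G$ critical $(G\times\Z_2)$-orbits near $Z$. By Proposition \ref{reduction}(3) they give $N_G$ distinct $G$-orbits of solutions. When the initial dilation is undone, $B_1$ and $B_2$ concentrate at $p$ and $B_3$ concentrates at $q$. Since $\|w\|\to0$, the stated convergence of measures follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $H$ by $-H$ if necessary, we may assume $\eps>0$. Let $n_j$ be the number of critical points of index $j$. The Morse inequalities give $n_{m-1}\geq n_m-1$, so $n\ge n_m+n_{m-1}+n_0\geq2n_m$. Let $q$ be a minimum point of $H$, so that $\Delta H(q)>0$. There are $n-n_m-1\ge\frac n2-1$ critical points $p\neq q$ which are not local maxima. Theorem \ref{local} gives $N_G$ orbits for each of them, and the limit measures distinguish the different points $p$.
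\end{proof}

\begin{proof}[Proof of Theorem \ref{nongeneric}]
Project stereographically from a minimum point of $H$, as in \cite{IX}, and put
\[
\Psi(\lm,\xi)=\int H\,|\psi_{\lm,\xi,\ga}|^{2^*}=m^m\int\frac{\lm^mH(x)}{(\lm^2+|x-\xi|^2)^m}\,dx .
\]
By \cite[Corollary 3.4 and Section 3.2]{IX}, there is a relatively compact open set $\Omega\subset\cg$ with $\nabla\Psi\ne0$ on $\partial\Omega$ and $\deg(\nabla\Psi,\Omega,0)\neq0$. For a superposition there are $l$ disjoint such sets. These statements do not involve genericity.

The function $\Psi$ is real-analytic, so it has finitely many critical values on $\overline\Omega$. By additivity of the degree, the set $Z_0$ of critical points in $\Omega$ on one of these levels has non-zero local degree. Now apply Proposition \ref{reduction} with $k=1$ to $J=J_0-\frac\eps{2^*}\int H|\psi|^{2^*}$. We have $\|w\|\lesssim\|J'(B)\|\lesssim|\eps|$, and $J_0'(B+w)[Y]=O(\|w\|^{1+\al}\|Y\|)$ for $Y\in T_B\cm$. Hence \eqref{dTheta} gives $-2^*\eps^{-1}d\Theta_J\to d\Psi$. Theorem \ref{abs1}(b) and Proposition \ref{reduction}(3) yield $N_G$ orbits for each set $\Omega$.
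\end{proof}

\section{Perturbations of the metric}\label{S4}

\subsection{The Bourguignon--Gauduchon identification}

Eq.~\eqref{P2} and the integral $\int|\psi|^{2^*}$ are conformally invariant. We may therefore assume that $g$ has the same volume form as $g_{S^m}$; this changes $d(g)$ by at most a constant factor. Let $b$ be the positive symmetric endomorphism of $TS^m$ with $g(bX,bY)=g_{S^m}(X,Y)$, so that $\det b=1$.

By \cite{BG}, see also \cite[Proposition 3.2]{AGHM}, there is a fibrewise isometry of the two spinor bundles under which
\begin{equation}\label{BG}
D_g=\sum_ie_i\cdot\nabla_{be_i}+V.
\end{equation}
Here $(e_i)$ is orthonormal for $g_{S^m}$, and $V$ is Clifford multiplication by a form with $|V|\lesssim|\nabla b|$. The identification commutes with $G$ and with simultaneous conformal changes of the two metrics. In stereographic coordinates the same formula holds relative to the Euclidean metric.

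The operator $A=D_g-D_{g_{S^m}}$ is symmetric. By \eqref{BG} and the embedding $H^1\subset L^{2m/(m-2)}$, it has norm $O(d(g))$ from $H^1$ to $L^2$. By duality and interpolation, it has norm $O(d(g))$ from $\ch$ to $\ch^*$. Thus the functional of Eq.~\eqref{P2},
\[
J_g(\psi)=J_0(\psi)+\frac12\int(A\psi,\psi),
\]
is admissible when $d(g)$ is small. Proposition \ref{reduction} with $k=1$ gives a function $\Theta_g$ on the whole of $\cm$, with $\|w\|\lesssim d(g)$.

\subsection{Behaviour at infinity}

\begin{Lem}\label{infinity}
If $d(g)$ is smaller than a dimensional constant, then $\Theta_g(B)\to\frac1{2m}E_m$ as $B$ leaves the compact subsets of $\cm$.
\end{Lem}

\begin{proof}
Let $B_n$ be a divergent sequence. By the Cartan decomposition, $B_n=R_nT_nB^0_n$, where $R_n$ is a rotation of $S^m$, $T_n$ is the dilation $x\mapsto\lm_nx$ with $\lm_n\to0$, and $B_n^0\in\cm_0$. Passing to a subsequence, we may assume that $R_n$ and $B_n^0$ converge.

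In stereographic coordinates, the quadratic part of $J_n=J_g\circ R_nT_n$ is given by the operator
\[
D_n=\sum_ie_i\cdot\partial_{b_n(\lm_nx)e_i}+\lm_nV_n(\lm_nx),
\]
where $b_n$ and $V_n$ correspond to $R_n^*g$ and converge locally smoothly. Let $b_\infty=\lim b_n(0)$ and $D_\infty=\sum e_i\cdot\partial_{b_\infty e_i}$. For $\va\in C_c^\infty(\R^m,\mbs_m)$ we have $D_n\va\to D_\infty\va$ in $\ch^*$. By density and uniform boundedness, this holds for all $\va\in\ch$. In particular the functional $J_\infty$ defined by $D_\infty$ is admissible.

We apply \eqref{stab} to $J_n$ with $\tilde w=w_{J_\infty}(B_n^0)$. Since $B_n^0+\tilde w$ converges in $\ch$,
\[
\|w_{J_n}(B_n^0)-\tilde w\|\le C\|(D_n-D_\infty)(B_n^0+\tilde w)\|\to0 .
\]
Hence $\Theta_g(B_n)=\Theta_{J_n}(B_n^0)=\Theta_{J_\infty}(B_n^0)+o(1)$.

It remains to show that $\Theta_{J_\infty}=\frac1{2m}E_m$ on $\cm_0$. Put $S\psi=\psi\circ b_\infty^{-1}$. Since $\det b_\infty=1$, we have $J_\infty\circ S=J_0$. So $S\cm$ consists of critical points of $J_\infty$ on the level $\frac1{2m}E_m$. Given $B\in\cm_0$, consider the finite-dimensional system
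\[
\int|B|^\al(Y,SB'-B)=0\quad\text{for all }Y\in T_B\cm,
\]
in the unknown $B'\in\cm$. When $b_\infty$ is the identity, it has the non-degenerate solution $B'=B$. For small $d(g)$, the implicit function theorem therefore gives a solution with $\|SB'-B\|\le r$, uniformly for $B\in\cm_0$. By uniqueness, $w_{J_\infty}(B)=SB'-B$. This proves the lemma.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{metric}]
By Lemma \ref{infinity} and Theorem \ref{abs2}, $\Theta_g$ has at least $N_G$ critical points on $\cm/G=\cg\times\cp$. By Proposition \ref{reduction}(3), they give distinct $G$-orbits of solutions $B+w$. The energy estimate follows from $\|w\|\lesssim d(g)$.
\end{proof}

\appendix
\section{Appendix: proof of Proposition \ref{sign}}

Let $r=|x-e/2|$, $s=|x+e/2|$ and $\Omega=\{r\geq1,\ s\geq1\}$. A subscript $e$ denotes the component along $e$. Put
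\[
h=V_1+V_2=\nabla u,\qquad u=\frac{s^{2-m}-r^{2-m}}{m-2}.
\]

\subsection{Reduction to an exterior domain}

Write $(r_1,r_2,r_3)=(r,s,1)$. The vectors $r_i^mV_i$ have lengths $r_i$ and sum zero. Hence $2(V_i,V_j)=(r_k^2-r_i^2-r_j^2)(r_ir_j)^{-m}$ for $\{i,j,k\}=\{1,2,3\}$. So $\rho=\rho(V_1,V_2,V_3)$ is a symmetric function of $(r_1,r_2,r_3)$, homogeneous of degree $-2m$.

The inversion in the sphere $\{r=1\}$ replaces $(r,s,1)$ by $r^{-1}(1,s,r)$ and has Jacobian $r^{-2m}$. It thus exchanges the indices $1$ and $3$ in each term of $\rho\,dx$. The same holds for the sphere $\{s=1\}$ and the indices $2$ and $3$. The two images of $\Omega$ partition $\Omega^c$. Consequently $\int\rho=3\int_\Omega\rho$. Transferring the terms $|V_i|^{2^*}$ and $(\cn(V_i),V_j)$ with $i=1,2$ to $\Omega^c$, we obtain
\begin{equation}\label{A1}
\frac13\int\rho=|\mbb|\,\mathcal I-|\Omega^c|-2^*\int_{\Omega^c}h_e,\qquad
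\mathcal I:=\frac1{|\mbb|}\int_\Omega\big(|e+h|^{2^*}-1-2^*h_e\big).
\end{equation}

\subsection{Some exact integrals}

Let $\mu$ be the uniform probability measure on unit vectors $\nu$. The density of $\nu_e$ is proportional to $(1-\nu_e^2)^{(m-3)/2}$. Put
\[
\kappa=\mu\{\nu_e\geq\tfrac12\},\qquad\beta=\int_{\nu_e\geq1/2}\nu_e\,d\mu\le\kappa .
\]
Integration by parts gives $\int_{\nu_e\geq1/2}\nu_e^2\,d\mu=\frac1{2m}(2\kappa+(m-1)\beta)$.

The boundary $\partial\Omega$ consists of two symmetric pieces. On one of them $x=e/2+\nu$, with $s^2=2+2\nu_e$ and $1\le s\le2$. Let $M_j=\int_{s\geq1}s^jd\mu$. Then
\begin{gather*}
M_0=1-\kappa,\qquad M_{2-m}=2\kappa,\qquad M_{4-m}=\frac{8\kappa+4(m-1)\beta}m,\\
M_{2-2m}=\beta,\qquad\tau:=M_{4-2m}\le2\kappa .
\end{gather*}
To see this, note that $s$ has density proportional to $s^{m-2}(4-s^2)^{(m-3)/2}$. For $M_{2-m}$ and $M_{4-m}$ we take $s/2$ as a new variable. For $M_{2-2m}$ a primitive is a multiple of $s^{1-m}(4-s^2)^{(m-1)/2}$.

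The divergence theorem now gives
\[
|\Omega^c|=\int_{\partial\Omega}x_e\nu_e=(2-2\kappa+\beta)|\mbb|,\qquad
\int_{\Omega^c}h_e=\int_{\partial\Omega}u\,\nu_e=-2(2\kappa-\beta)|\mbb| ,
\]
with $\nu$ pointing into $\Omega$. By \eqref{Lambda} and \eqref{A1}, the inequality $\Lambda_m>0$ is equivalent to
\begin{equation}\label{goal}
\mathcal I<\mathcal R:=4+\al-(5+2\al)(2\kappa-\beta).
\end{equation}

Next define
\[
\mathcal D=\frac1{|\mbb|}\int_\Omega|h|^2,\qquad\mathcal D_e=\frac1{|\mbb|}\int_\Omega h_e^2,\qquad\mathcal C=\frac1{|\mbb|}\int_\Omega|h|^3 .
\]
On $\{r=1\}$ we have $\partial_\nu u=1-\frac12s^{2-m}$. Since $u$ is harmonic in $\Omega$,
\begin{equation}\label{D}
\mathcal D=\frac{2m}{m-2}\int_{s\geq1}(1-s^{2-m})\big(1-\tfrac12s^{2-m}\big)d\mu=\frac{2m}{m-2}\Big(1-4\kappa+\frac\tau2\Big).
\end{equation}
The field $S=h_eh-\frac12|h|^2e$ is divergence-free in $\Omega$, so $\operatorname{div}(x_eS)=h_e^2-\frac12|h|^2$. On $\{r=1\}$ we have $x_e=\frac12(s^2-1)$ and $(S,\nu)=\frac12(\nu_e-s^{2-m}+s^{2-2m})$. Therefore
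\begin{equation}\label{De}
\begin{aligned}
\mathcal D_e&=\frac{\mathcal D}2-\frac m2\int_{s\ge1}(s^2-1)(\nu_e-s^{2-m}+s^{2-2m})\,d\mu\\
&=\frac{\mathcal D}2-1+(5-m)\kappa+\frac{5(m-1)}2\beta-\frac m2\tau .
\end{aligned}
\end{equation}

\subsection{The estimate}

We have $y^{2+\al}\le(1-\al)y^2+\al y^3$ for $y\geq0$. The third derivative of $|x|^3$ in a unit direction is at most $6$, so $|e+h|^3\le1+3h_e+\frac32(|h|^2+h_e^2)+|h|^3$. Together these give
\begin{equation}\label{Ibound}
\mathcal I\le\Big(1+\frac\al2\Big)\mathcal D+\frac{3\al}2\mathcal D_e+\al\,\mathcal C .
\end{equation}
For $1\le r\le s$ we also have
\begin{equation}\label{hbound}
|h|^2=r^{2-2m}+s^{2-2m}+(1-r^2-s^2)(rs)^{-m}\le r^{2-2m}.
\end{equation}

\emph{The case $m=3$.} Here $\kappa=\frac14$, $\beta=\frac3{16}$ and $\tau=\frac12\log2$. So $\mathcal R=\frac{45}{16}$, $\mathcal D=\frac32\log2$ and $\mathcal D_e=\frac7{16}$. In bipolar coordinates $dx=2\pi rs\,dr\,ds$. By \eqref{hbound} and symmetry,
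\begin{align*}
\mathcal C&\le3\int_1^\infty\frac1r\int_r^{r+1}s|h|^2\,ds\,dr\\
&=3\int_1^\infty\Big(\frac3{2r^4}-\frac1{r^3}+\frac1{2r^2}-\frac1{2(r+1)^2}\Big)\frac{dr}r=\frac{13}8-\frac32\log2 .
\end{align*}
Thus $\mathcal I\le\frac{73}{32}+\frac34\log2$. This is less than $\frac{45}{16}$ because $\log2<\frac{17}{24}$.

\emph{The case $m\geq4$.} From $|h|^3\le\frac12(|h|^2+|h|^4)$ and \eqref{hbound} we get $\mathcal C\le\frac12\mathcal D+\frac m{3m-4}$. Put $k=(1+\frac74\al)\frac m{m-2}$. Inserting \eqref{D} and \eqref{De} into \eqref{Ibound} gives
\begin{equation}\label{final}
\mathcal R-\mathcal I\geq L_m+(8k-7-10\al)\kappa-\Big(\frac52-2\al\Big)\beta-\Big(k-\frac32-\frac{3\al}4\Big)\tau,
\end{equation}
where $L_m=4+\frac52\al-2k-\frac{\al m}{3m-4}$. Let $y=\sqrt3/\pi<0.552$.
\begin{itemize}
\item For $m=4$ we have $\kappa=\frac13-\frac y4$, $\beta=\frac y4$ and $\tau=y-\frac13$. The right-hand side of \eqref{final} equals $\frac{40}9-\frac{63}8y>0$.
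\item For $m=5$ we have $\kappa=\frac5{32}$. Using $\beta\le\kappa$ and $\tau\le2\kappa$, the right-hand side is at least $-\frac{27}{22}+9\kappa>0$.
\item For $m=6$ we have $\kappa=\frac13-\frac38y>\frac18$. In the same way, the right-hand side is at least $-\frac{19}{70}+\frac{31}5\kappa>0$.
\item Let $m\geq7$. Since $k\geq1+\al$, the last term of \eqref{final} is at least $-2(k-1-\al)\kappa$. The last three terms together are then at least $\big(6(k-1-\al)-\frac32\big)\kappa\geq-\frac32\kappa$. As $\kappa$ decreases with $m$, this is at least $-\frac{15}{64}$. On the other hand $\al\le\frac13$, $\frac m{m-2}\le1+\frac65\al$ and $\frac m{3m-4}\le\frac7{17}$. Hence
\[
L_m\geq2-\Big(\frac{17}5+\frac7{17}\Big)\al-\frac{21}5\al^2>\frac14>\frac{15}{64} .
\]
\end{itemize}
This proves \eqref{goal} for all $m\geq3$. \qed

\end{document}
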